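\documentclass[reqno]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\title[The backbend law for exclusion processes]{On the Backbend Law for the current of exclusion processes in disordered networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of the stationary current of an exclusion process driven through an arbitrary finite graph with a potential of bounded increments. Up to factors polynomial in the number of sites, the current is $e^{-b/2}$, where $b$ is the least, over all paths from source to sink, of the largest climb along the path. For biased exclusion on supercritical percolation clusters, a sharper form of this estimate proves the strong field law predicted by Ramaswamy and Barma, with a parity correction, in samples whose size is subexponential in the field. The upper bound is also shown in infinite volume, at every density.
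\end{abstract}

\maketitle

\section{Introduction}

This article concerns the rate at which hard-core particles can be pushed through a disordered network. There are two reasons to ask for this rate. First, a prediction of Ramaswamy and Barma \cite{RB} from 1987 ties it to a geometric feature of the network, its `backbends', and to our knowledge the prediction has been verified only on a line. Second, the stationary state on a general graph is not explicit, and the height function arguments that serve in one dimension are lost, so that it is not clear beforehand that geometry alone decides the answer.

\medskip
{\it Biased motion on percolation clusters.} Consider supercritical bond percolation on $\Z^d$, $d\geq 2$, and a walker which crosses open edges at rate $1$ along a field and at rate $e^{-F}$ against it. Barma and Dhar \cite{BD} argued that dead ends bring the speed to zero once $F$ is large. This was proved by Berger, Gantert and Peres \cite{BGP} and by Sznitman \cite{Sz}, and Fribergh and Hammond \cite{FH} showed that the transition is sharp.

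Dead ends are not the only obstacle. Below the threshold of directed percolation, every long open path has stretches which run against the field. These are the backbends, studied by Barma and Ramaswamy \cite{BR}. Roy, Sarkar and White \cite{RSW} showed that the thresholds $p_k$ for percolation along paths with backbends of length at most $k$ decrease strictly to the usual threshold $p_c$. Hence, for $p_k<p<p_{k-1}$, backbends of length $k$ cannot be avoided, while longer ones can.

\medskip
{\it Exclusion and backbends.} With exclusion, dead ends fill up, and backbends become the main obstacle. Ramaswamy and Barma \cite{RB} argued that a backbend of length $k$ fills to half its height, so that it passes a current of order $e^{-Fk/2}$. They predicted that in a strong field the current through the cluster is carried by the paths with the smallest backbends. We refer to the resulting estimate as the `backbend law'. They also predicted that the current in infinite volume is positive at every finite field. See Iyer et al.~\cite{IBSD} for recent work on the model.

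On a line, the factor $1/2$ is well understood. A single uniform backbend is the `reverse bias' phase of the open asymmetric exclusion process, solved by Blythe, Evans, Colaiori and Essler \cite{BECE}. For random potentials on $\Z$, including those of Sinai type, see Tripathy and Barma \cite{TB} and Juh\'asz, Santen and Igl\'oi \cite{JSI} in the physics literature. Chayes and Liggett \cite{CL} determined when an i.i.d.\ environment on $\Z$ admits nonreversible stationary measures, and a bound on the flow through a single trap enters the mixing time estimates of Lacoin and Yang \cite{LY}.

In a network, two new questions arise. Side edges may drain or flood the best path, and it is not evident that they do not choke it. In the other direction, different particles may cross different parts of a path, and it is not evident that they cannot cooperate to beat it.

\medskip
{\it Summary of results.} We show that neither effect changes the exponential order of the current. Let a graph with $n$ sites carry a potential $V$ with increments at most $\kappa$. Particles enter in a set $A$ and leave from a set $B$. Put
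$$b=\min_{(x_1,\ldots,x_m)}\ \max_{i\leq j}\big(V(x_j)-V(x_i)\big),$$
where the minimum is over paths from $A$ to $B$. Theorem \ref{main} states that the stationary current $J$ satisfies
\begin{equation}\label{law}
\log J=-\frac b2+O(\log n+\kappa),
\end{equation}
with a universal constant. Nothing else is assumed about the graph or the potential. When $V$ takes values in $\kappa\Z$, the term of order $\kappa$ is identified: $b/2$ is rounded up to a multiple of $\kappa$.

For percolation with $p_k<p<p_{k-1}$, we deduce in Theorem \ref{finite} that the current $J_L(F)$ through a sample of size $L$ obeys
\begin{equation}\label{RBlaw}
-\frac1F\log J_L(F)\to\Big\lceil\frac k2\Big\rceil\quad\text{as } L\to\infty \text{ and } \frac{F}{\log L}\to\infty.
\end{equation}
In Theorem \ref{infinite}, the upper bound $Ce^{-F\lceil k/2\rceil}$ is shown for the long time current per site on all of $\Z^d$, at any density. Corollary \ref{sinai} gives the limit of $\log J$ in Sinai-type potentials in any dimension.

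We do not prove a lower bound in infinite volume. Our lower bound loses a power of $L$, and the positivity of the current on $\Z^d$ at a fixed field remains open.

The upper bound in \eqref{law} comes from a partition of the graph into `basins', each filled to its own level, such that every transfer between basins is rare. The basic coupling (cf.~Liggett \cite{Liggett}) then bounds $J$ by the rate of these transfers.

For the lower bound, we pass through the entropy production, which is a sum of nonnegative terms, so that all edges off the best path may be dropped. What remains is bounded below by a large deviation rate for the current of the path alone. This step uses ideas of Donsker and Varadhan \cite{DV} and of Lebowitz and Spohn \cite{LS}. On the path, height functions are available, and they let us replace the potential by one which stays within about $b/2$ of zero. The new system is close to equilibrium. It is treated by canonical paths, as in Diaconis and Stroock \cite{DS}, with particles shifted one at a time as in the `moving particle' estimates for disordered lattice gases (cf.~Quastel \cite{Quastel}).

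\section{Model description}

We describe the process on a general network, and afterwards the percolation environment.

Let $G$ be a finite graph with $n$ vertices, called sites, and write $x\sim y$ for adjacent sites. Let $A,B\subset G$ be disjoint, and suppose that some path joins them. Fix $V:G\to\R$ and $\kappa>0$ with $|V(x)-V(y)|\leq\kappa$ whenever $x\sim y$. The jump rates are
\begin{equation}\label{rates}
c(x,y)=\min\big\{1,e^{V(x)-V(y)}\big\},\qquad x\sim y.
\end{equation}
The exclusion process $\eta_t$ on $\{0,1\}^G$, with source $A$ and sink $B$, has generator
\begin{equation*}
\begin{split}
\cL\varphi(\eta)={}&\sum_{x}\sum_{y\sim x}c(x,y)\eta(x)(1-\eta(y))\big(\varphi(\eta-\delta_x+\delta_y)-\varphi(\eta)\big)\\
&+\sum_{x\in A}(1-\eta(x))\big(\varphi(\eta+\delta_x)-\varphi(\eta)\big)
+\sum_{x\in B}\eta(x)\big(\varphi(\eta-\delta_x)-\varphi(\eta)\big),
\end{split}
\end{equation*}
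where $\delta_x$ is the indicator of $x$. Given a stationary measure $\pi$, let $J_x=\pi(\eta(x)=0)$ for $x\in A$ and $J_x=\pi(\eta(x)=1)$ for $x\in B$. The current is
$$J=\sum_{x\in A}J_x=\sum_{x\in B}J_x.$$
The process is irreducible on each component of $G$ which meets both $A$ and $B$, and the other components contribute nothing. So $J$ does not depend on the choice of $\pi$.

\subsection{The barrier}
The {\it rise} of a path $(x_1,\ldots,x_m)$ is $\max_{i\leq j}(V(x_j)-V(x_i))$. Erasing loops does not increase it. Let $b\geq0$ be the least rise of a path from $A$ to $B$.

We speak of the {\it lattice case} when $V$ takes values in $\kappa\Z$. To treat it together with the general one, set
\begin{equation}\label{beta}
(\beta,r)=
\begin{cases}
\big(\kappa\lceil b/(2\kappa)\rceil,\ 0\big)&\text{in the lattice case,}\\
\big(b/2,\ \kappa/2\big)&\text{otherwise.}
\end{cases}
\end{equation}
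Note that $\beta-b/2\in\{0,\kappa/2\}$ and $\beta\leq\kappa n$.

\subsection{Percolation environment}
Let $\omega$ be Bernoulli bond percolation on $\Z^d$, $d\geq2$, with parameter $p$. The field points along the diagonal: with $\ell(x)$ the sum of the coordinates of $x$, called the {\it level} of $x$, we take $V=-F\ell$ for some $F>0$. Open edges are then crossed at rate $1$ along the field and at rate $e^{-F}$ against it. This is a lattice case, with $\kappa=F$.

A {\it $k$-path} is an open self-avoiding path with $\ell(x_j)\geq\ell(x_i)-k$ for all $i\leq j$, that is, with rise at most $kF$. Let $p_k$ be the infimum of those $p$ for which an infinite $k$-path starts at the origin with positive probability, and let $p_{-1}=1$. Here $p_0<1$ is the threshold of directed percolation. Since $p_k\downarrow p_c$ by \cite{RSW}, the intervals $(p_k,p_{k-1})$, $k\geq 0$, cover $(p_c,1)$ apart from the points $p_k$.

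\section{Results}

The general estimate is stated first, and its consequences for random environments follow.

\subsection{Arbitrary networks}

\begin{Thm}\label{main}
There is a universal constant $c_0>0$ such that, for every network as above,
\begin{equation}\label{main bound}
\frac{c_0}{(1+\kappa)\,n^{11}}\,e^{-\beta-6r}\ \leq\ J\ \leq\ n^3e^{-\beta}.
\end{equation}
\end{Thm}

The powers of $n$ are not meant to be optimal. An error of order $\kappa$ in \eqref{law} cannot be avoided: on a single edge with $b=\kappa$, the current is of order $e^{-b}$. As $b$ can only grow when edges are deleted, the theorem also shows that deleting edges multiplies the current by at most $C(1+\kappa)n^{14}e^{6r}$. This is a weak form of Rayleigh's monotonicity law, valid far from equilibrium.

\subsection{Percolation clusters}
Let $\Lambda_L=\{x\in\Z^d:|x|_\infty\leq L\}$ and $\partial\Lambda_L=\{x:|x|_\infty=L\}$. Denote by $J_L(F)$ the current on the graph of open edges in $\Lambda_{2L}$, with source $\Lambda_L$ and sink $\partial\Lambda_{2L}$.

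\begin{Thm}\label{finite}
Let $k\geq0$ and $p_k<p<p_{k-1}$. There is $C=C(d)$ such that, almost surely, for all large $L$ and all $F\geq1$,
$$F^{-1}L^{-C}e^{-F\lceil k/2\rceil}\ \leq\ J_L(F)\ \leq\ L^Ce^{-F\lceil k/2\rceil}.$$
In particular, \eqref{RBlaw} holds almost surely.
\end{Thm}

Consider next the process on all open edges of $\Z^d$, with no source or sink. Suppose that the joint law of $(\omega,\eta_0)$ is translation invariant. For instance, the sites of the infinite cluster may be occupied independently with probability $\rho$. The mean current per site at time $t$ is
$$j(t)=\sum_{i=1}^d\E\Big[\omega(\{0,e_i\})\Big(\eta_t(0)(1-\eta_t(e_i))-e^{-F}\eta_t(e_i)(1-\eta_t(0))\Big)\Big].$$

\begin{Thm}\label{infinite}
Let $k\geq1$ and $p<p_{k-1}$. There is $C=C(d,p,k)$ such that, for every such initial law, all $F>0$ and all $t\geq2$,
$$\frac1t\int_0^tj(s)\,ds\ \leq\ Ce^{-F\lceil k/2\rceil}+C\,\frac{\log t}{t}.$$
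\end{Thm}

Thus, for $p_c<p<p_0$, a strong field makes the long time current exponentially small, uniformly in the density.

\subsection{Sinai-type potentials}
For a continuous function $W$ on $[0,1]^d$, $d\geq1$, let
$$b(W)=\inf_\gamma\ \max_{s\leq t}\big(W(\gamma(t))-W(\gamma(s))\big),$$
where $\gamma$ runs over continuous curves in the cube from the face with first coordinate $0$ to the opposite face. Let $J_N$ be the current on the full box $\{0,\ldots,N\}^d$ with the corresponding faces as source and sink.

\begin{Cor}\label{sinai}
If $V(x)=a_NW(x/N)$ and $a_N/\log N\to\infty$, then $a_N^{-1}\log J_N\to-b(W)/2$.

In particular, let $W$ be the continuous centered Gaussian field on $\R^d$ with $W(0)=0$ and $\E(W(x)-W(y))^2=|x-y|^{2\alpha}$, where $0<\alpha<1$. If $V=W$ on the box, then $N^{-\alpha}\log J_N$ converges in law to $-b(W)/2$.
\end{Cor}

The case $d=1$, $\alpha=1/2$ is a Sinai potential with Gaussian increments.

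\section{Proof outline}\label{outline}

In this section, Theorem \ref{main} is reduced to estimates proved in Sections \ref{basins}--\ref{path}. The other results are derived in Section \ref{random}.

\vskip .1cm
{\it Step 1.} The upper bound is Proposition \ref{upper} when $b>0$. When $b=0$, it holds because $J\leq n$.

\vskip .1cm
{\it Step 2.} For the lower bound, fix a self-avoiding path $(x_1,\ldots,x_m)$ from $A$ to $B$ with rise $b$. Here $2\leq m\leq n$. Restricting to the component of this path does not increase $J$ or $n$, so we may assume that $G$ is connected.

Let $\{\eta,\eta'\}$ be an unordered pair of configurations which differ by a jump across an edge. Let $u$ be $\pi(\eta)$ times the rate from $\eta$ to $\eta'$, and let $v$ be $\pi(\eta')$ times the rate from $\eta'$ to $\eta$. Summing over all such pairs, define
$$\cD=\sum_{\{\eta,\eta'\}}\big(\sqrt u-\sqrt v\big)^2.$$
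By Lemma \ref{entropy}, for every $\delta>0$,
\begin{equation}\label{step2}
4\cD\leq J\big(\kappa n+2\log(n/\delta)\big)+\delta.
\end{equation}

\vskip .1cm
{\it Step 3.} The {\it path process} is the exclusion process on the graph formed by the sites and edges of the chosen path, with potential $V$, source $\{x_1\}$ and sink $\{x_m\}$. Let $Q_t$ be the number of particles it creates by time $t$. For $\theta>0$, put
$$\lambda(\theta)=\lim_{t\to\infty}\frac1t\log\E\big[e^{-\theta Q_t}\big].$$
In Lemma \ref{reduction}, we show that this limit exists and that
\begin{equation}\label{step3}
-\lambda(\theta)\leq\cD+2J.
\end{equation}

\vskip .1cm
{\it Step 4.} By Proposition \ref{eigenvalue},
\begin{equation}\label{step4}
-\lambda(1/m)\geq\delta,\qquad\text{where}\quad\delta:=\frac{e^{-\beta-6r}}{36(n+1)^{10}}.
\end{equation}
With this $\delta$, the inequalities \eqref{step2}--\eqref{step4} give
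$$3\delta\leq J\big(8+\kappa n+2\log(n/\delta)\big).$$
As $\beta+6r\leq\kappa(n+3)$, the last factor is at most a universal multiple of $(1+\kappa)n$. This proves the lower bound in \eqref{main bound}. \qed

\section{Comparison with a system of basins}\label{basins}

Assume $b>0$. We construct a stationary process which carries no current and which follows the dynamics of $\eta_t$ except at rare moments. The construction uses only $G$, $V$, $A$ and the number $b$. With a view to Section \ref{random}, we note that it also applies to an infinite graph in the lattice case, with any positive $b\in\kappa\Z$, provided that the basins defined below are finite.

\subsection{The floor function}
Call a path {\it admissible} if it starts in $A$ and its rise is strictly less than $b$. Define
$$f(x)=\max\Big\{\min_{z\in\gamma}V(z):\ \gamma\text{ is an admissible path ending at }x\Big\},$$
with $f(x)=-\infty$ if there is no such path. Then $f\leq V$, and $f=V$ on $A$. When $b$ is the least rise from $A$ to $B$, we have $f=-\infty$ on $B$.

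\begin{Lem}\label{floor}
If $x\sim y$ and $f(x)>f(y)$, then $V(y)\geq f(x)+b$ or $f(y)=V(y)$.
\end{Lem}

\begin{proof}
Suppose that $V(y)<f(x)+b$. Take an admissible path to $x$ on which the minimum of $V$ is $f(x)$, and append $y$. The new path is admissible, so $f(y)\geq\min\{f(x),V(y)\}$. Since $f(y)<f(x)$, this forces $f(y)\geq V(y)$.
\end{proof}

For $f(x)>-\infty$, the {\it basin} $K_x$ is the connected component of $x$ in $\{z:f(z)=f(x)\}$. For $f(x)=-\infty$, set $K_x=\emptyset$. We will fill each basin to the height $\mu=f+b/2$.

\subsection{The auxiliary process}
Let $\zeta_t$ be the exclusion process with rates \eqref{rates}, without source or sink, in which jumps between sites with different values of $f$ are suppressed. We start it with no particles where $f=-\infty$, and independently in the different basins, as follows.

If $\beta=b/2$, the law on a basin $K$ is the product measure with densities $(1+e^{V(x)-\mu})^{-1}$. If $\beta=b/2+\kappa/2$, it is this measure conditioned to have exactly $\#\{z\in K:V(z)<\mu\}$ particles. Both laws satisfy detailed balance, so $\zeta_t$ is stationary.

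\begin{Lem}\label{rare}
For $x\in A$, we have $\P(\zeta(x)=0)\leq|K_x|e^{-\beta}$. For every ordered pair $x\sim y$ with $f(x)\neq f(y)$,
$$c(x,y)\,\P\big(\zeta(x)=1,\ \zeta(y)=0\big)\leq\big(|K_x|+|K_y|\big)e^{-\beta}.$$
\end{Lem}

\begin{proof}
Write $\sigma=\beta-b/2$. We claim that, whenever $f(x)>-\infty$,
\begin{equation}\label{one site}
\P(\zeta(x)=1)\leq|K_x|\,e^{\mu(x)-V(x)-\sigma},\qquad
\P(\zeta(x)=0)\leq|K_x|\,e^{V(x)-\mu(x)-\sigma}.
\end{equation}
This is clear if $\sigma=0$. If $\sigma=\kappa/2$, then $b$ is an odd multiple of $\kappa$, so that $|V-\mu|\geq\sigma$ on the basin. The first bound is then trivial for $V(x)<\mu$. If $V(x)>\mu$ and $x$ is occupied, then some $z\in K_x$ with $V(z)\leq\mu-\sigma$ is vacant, by the choice of the number of particles. For each such $z$,
$$\P(\zeta(x)=1,\zeta(z)=0)=e^{V(z)-V(x)}\,\P(\zeta(x)=0,\zeta(z)=1)\leq e^{\mu-\sigma-V(x)}.$$
Summing over $z$ gives the first bound. The second is obtained by exchanging particles and holes.

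On $A$, we have $V-\mu=-b/2$, and the first assertion follows from \eqref{one site}. For the second, let $x\sim y$ with $f(x)>f(y)$. We treat both orders of the pair, in each of the two cases of Lemma \ref{floor}.

Suppose that $V(y)\geq f(x)+b=\mu(x)+b/2$. Using $c(x,y)\leq e^{V(x)-V(y)}$ and $\mu(y)<\mu(x)$, we get
$$c(x,y)\,\P(\zeta(x)=1)\leq|K_x|e^{-\beta},\qquad\P(\zeta(y)=1)\leq|K_y|e^{-\beta}.$$
The last inequality also holds when $f(y)=-\infty$, as both sides vanish.

Suppose instead that $f(y)=V(y)$. Then $V(y)=\mu(y)-b/2<\mu(x)-b/2$, and so
$$\P(\zeta(y)=0)\leq|K_y|e^{-\beta},\qquad c(y,x)\,\P(\zeta(x)=0)\leq|K_x|e^{-\beta}.$$
Since $c\leq1$, in both cases the left inequality handles the pair $(x,y)$ and the right one handles $(y,x)$.
\end{proof}

\subsection{The upper bound}\label{coupling}
Couple $\eta_t$ and $\zeta_t$ by giving each ordered pair $x\sim y$ a Poisson clock of rate $c(x,y)$. When it rings, $\eta$ attempts a jump from $x$ to $y$, and so does $\zeta$ if $f(x)=f(y)$. Creations and removals act on $\eta$ alone.

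Say that a site holds an {\it excess} if $\eta=1$ and $\zeta=0$ there. A jump of both processes leaves the number of excesses unchanged. A jump from $x$ to $y$ of $\eta$ alone changes it by $\zeta(x)-\zeta(y)$, and a jump of $\zeta$ alone changes it by $\eta(x)-\eta(y)$. We therefore have the following.
\begin{enumerate}
\item[(a)] A ring with $f(x)=f(y)$ never increases the number of excesses.
\item[(b)] A ring with $f(x)\neq f(y)$ increases it by at most one, and only if $\zeta(x)=1$ and $\zeta(y)=0$.
\item[(c)] A creation at $x$ increases it by at most one, and only if $\zeta(x)=0$.
\end{enumerate}

\begin{Prop}\label{upper}
For a finite network with $b>0$, we have $J\leq n^3e^{-\beta}$.
\end{Prop}

\begin{proof}
Start $\eta$ from $\pi$. As $\zeta=0$ on $B$, each removal destroys an excess, and removals occur at mean rate $J$. The number of excesses stays between $0$ and $n$. Taking expectations, dividing by $t$ and letting $t\to\infty$, we find from (a)--(c) that
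$$J\leq\sum_{x\in A}\P(\zeta(x)=0)+\sum_{\substack{x\sim y\\ f(x)\neq f(y)}}c(x,y)\,\P(\zeta(x)=1,\zeta(y)=0).$$
There are at most $n^2$ terms. Distinct basins are disjoint, so by Lemma \ref{rare} each term is at most $ne^{-\beta}$.
\end{proof}

\section{Entropy production estimate}

Here we prove \eqref{step2} and \eqref{step3}. Recall that $G$ is connected, so that $\pi$ is strictly positive.

\begin{Lem}\label{entropy}
Inequality \eqref{step2} holds for every $\delta>0$.
\end{Lem}

\begin{proof}
We expand the identity $E_\pi[\cL h]=0$ for $h(\eta)=\log\pi(\eta)+\sum_xV(x)\eta(x)$. For a pair $\{\eta,\eta'\}$ as in the definition of $\cD$, the relation $c(x,y)/c(y,x)=e^{V(x)-V(y)}$ gives $h(\eta')-h(\eta)=\log(v/u)$. The pair thus contributes
$$(u-v)\log(v/u)\leq-4\big(\sqrt u-\sqrt v\big)^2.$$
By Jensen's inequality, creations at $x\in A$ contribute
$$\sum_{\eta:\,\eta(x)=0}\pi(\eta)\Big(\log\frac{\pi(\eta+\delta_x)}{\pi(\eta)}+V(x)\Big)\leq J_x\log\frac1{J_x}+J_xV(x).$$
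In the same way, removals at $x\in B$ contribute at most $J_x\log(1/J_x)-J_xV(x)$.

The terms containing $V$ add up to at most $J(\max V-\min V)\leq J\kappa n$. For the others, use $t\log(1/t)\leq t\log(1/s)+s$ with $s=\delta/n$. This yields
$$\sum_{x\in A\cup B}J_x\log\frac1{J_x}\leq2J\log(n/\delta)+\delta,$$
and the lemma follows.
\end{proof}

\begin{Lem}\label{reduction}
The limit $\lambda(\theta)$ exists, does not depend on the initial configuration, and satisfies \eqref{step3}.
\end{Lem}

\begin{proof}
In the generator of the path process, replace the creation term $\varphi(\eta+\delta_{x_1})-\varphi(\eta)$ by $e^{-\theta}\varphi(\eta+\delta_{x_1})-\varphi(\eta)$, and call the result $\cL_\theta$. Then $\E_\eta[e^{-\theta Q_t}]=(e^{t\cL_\theta}1)(\eta)$. The path process is irreducible. By the Perron--Frobenius theorem, $\lambda(\theta)$ exists, and $\cL_\theta g=\lambda(\theta)g$ for some $g>0$.

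Regard $g$ as a function on $\{0,1\}^G$ which depends only on the sites of the path. Then $\lambda(\theta)=E_\pi[\cL_\theta g/g]$. A pair $\{\eta,\eta'\}$ related by a jump across an edge of the path contributes
$$u\Big(\frac{g(\eta')}{g(\eta)}-1\Big)+v\Big(\frac{g(\eta)}{g(\eta')}-1\Big)\geq2\sqrt{uv}-u-v=-\big(\sqrt u-\sqrt v\big)^2.$$
These pairs are among those summed in $\cD$. The creation term contributes at least $-J_{x_1}$, and the removal term at least $-J_{x_m}$. Hence $\lambda(\theta)\geq-\cD-2J$.
\end{proof}

\section{Current deviations on a path}\label{path}

This section is devoted to \eqref{step4}. Label the sites of the path $1,\ldots,m$, write $V_i=V(x_i)$, and set $\theta=1/m$. For $0\leq i\leq m$, `bond $i$' joins $i$ and $i+1$, where $0$ and $m+1$ stand for the reservoirs. A {\it forward move} takes a particle from $i$ to $i+1$, and a {\it backward move} is its reverse. Thus a forward move across bond $0$ is a creation at site $1$, and one across bond $m$ is a removal at site $m$.

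\subsection{Height functions}
Encode a configuration by integers $H_0,\ldots,H_m$ with $H_{i-1}-H_i=\eta(i)$. A forward move across bond $i$ raises $H_i$ by one, and a backward move lowers it by one. The net number of forward moves across bond $0$ by time $t$ is $H_0(t)-H_0(0)$. We recall a standard comparison.

\begin{Lem}\label{heights}
Consider two processes of this kind, with rates depending only on the bond and the direction. Suppose that on each bond the first has forward rate at least that of the second, and backward rate at most that of the second. Then they can be coupled so that the inequality $H\geq H'$ between their heights is preserved.
\end{Lem}

\begin{proof}
Let each forward attempt of the second process also be an attempt of the first, and each backward attempt of the first also be an attempt of the second. The order can be lost only at a bond with $H_i=H_i'$. If $H_i'$ can be raised there, then $H'_{i-1}=H_i+1$ and $H'_{i+1}=H_i$, where indices outside $\{0,\ldots,m\}$ are ignored. As $H\geq H'$, the same equalities hold for $H$, so $H_i$ is raised too. Backward moves are symmetric.
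\end{proof}

\subsection{The levelled process}
Define
$$U_i=V_i-\min_{1\leq j\leq i}V_j-\beta\quad(1\leq i\leq m),\qquad U_0=U_{m+1}=0.$$
The path has rise $b\leq2\beta$, so $|U_i|\leq\beta$. For $1\leq i<m$, we have $U_{i+1}=\max\{U_i+V_{i+1}-V_i,\,-\beta\}$, and therefore
\begin{equation}\label{increments}
U_{i+1}-U_i\geq V_{i+1}-V_i,\qquad|U_{i+1}-U_i|\leq\kappa.
\end{equation}
In the lattice case, $U$ takes values in $\kappa\Z$.

The {\it levelled process} has, on each bond $0\leq i\leq m$, forward rate $\min\{1,e^{U_i-U_{i+1}}\}$ and backward rate $\min\{1,e^{U_{i+1}-U_i}\}$, except that the backward rate on bond $0$ is multiplied by $e^{-2\theta}$. Let $\tilde Q_t$ be its net number of forward moves across bond $0$, and define $\tilde\lambda$ from $\tilde Q_t$ as $\lambda(\theta)$ was defined from $Q_t$.

On bonds $0$ and $m$, the path process has forward rate $1$ and backward rate $0$. Together with \eqref{increments}, this shows that Lemma \ref{heights} applies. Starting from the same heights, we get $Q_t\geq\tilde Q_t$, and so
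\begin{equation}\label{compare}
\lambda(\theta)\leq\tilde\lambda.
\end{equation}

Let $\nu$ be the probability measure on $\{0,1\}^m$ proportional to $e^{-U(\eta)}$, where $U(\eta)=\sum_iU_i\eta(i)$ is the energy. Without the factor $e^{-2\theta}$, the levelled process would be reversible for $\nu$.

\subsection{Cycles of small energy}

\begin{Lem}\label{cycles}
For each $\eta\in\{0,1\}^m$, there is a sequence of $m+1$ forward moves, one across each bond, which leads from $\eta$ back to $\eta$. It can be chosen so that every configuration $\xi$ visited differs from $\eta$ in at most $7$ sites and satisfies
$$U(\xi)\leq U(\eta)+\beta+6r.$$
\end{Lem}

\begin{proof}
Extend $\eta$ by $\eta(0)=1$ and $\eta(m+1)=0$. These two sites carry no energy. The task is to pass from $\eta$ to $\eta-\delta_0+\delta_{m+1}$.

Suppose that $s<s'$, that $\xi(s)=1$, and that $\xi(s')=0$. We describe two ways to pass from $\xi$ to $\xi-\delta_s+\delta_{s'}$. Each uses exactly one forward move across every bond between $s$ and $s'$.
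\begin{enumerate}
\item[(P)] Let $s=a_0<\cdots<a_l$ be the occupied sites in $[s,s')$, and let $a_{l+1}=s'$. For $j=l,\ldots,0$ in turn, walk the particle at $a_j$ to $a_{j+1}$. The configurations visited are
$$\xi+\delta_{s'}-\delta_{a_{j+1}}-\delta_{a_j}+\delta_i,\qquad a_j\leq i\leq a_{j+1}.$$
\item[(H)] Let $a_0=s$, and let $a_1<\cdots<a_{l+1}=s'$ be the vacant sites in $(s,s']$. For $j=0,\ldots,l$ in turn, walk the hole at $a_{j+1}$ to $a_j$. The configurations visited are
$$\xi-\delta_s+\delta_{a_j}+\delta_{a_{j+1}}-\delta_i,\qquad a_j\leq i\leq a_{j+1}.$$
\end{enumerate}

Call $s\in\{0,\ldots,m+1\}$ a {\it shore} if $|U_s|\leq r$. Both $0$ and $m+1$ are shores. At two adjacent sites which are not shores, $U$ has the same sign. Indeed, opposite signs would give an increment larger than $\kappa$ in absolute value, in either case of \eqref{beta}, contrary to \eqref{increments}. So if $s<s'$ are consecutive shores, then $U\geq-r$ on $[s,s']$, or $U\leq r$ on $[s,s']$.

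To transfer a particle from $s$ to $s'$, use (P) in the first case and (H) in the second. In either case the term at $i$ adds at most $\beta$ to the energy, and each of the other three terms adds at most $r$. During the transfer, the configuration thus differs from $\xi$ in at most $4$ sites, and its energy is at most $U(\xi)+\beta+3r$.

Finally, carry out (P) from $0$ to $m+1$ on the sequence of shores alone, performing each step between consecutive shores as just described. Between these steps, the configuration is $\eta+\delta_{m+1}-\delta_a-\delta_{a'}+\delta_s$ for some shores $a,a',s$. It differs from $\eta$ in at most $3$ of the sites $1,\ldots,m$, and its energy is at most $U(\eta)+3r$. Adding the two estimates completes the proof.
\end{proof}

\subsection{Eigenvalue bound}

\begin{Prop}\label{eigenvalue}
We have $-\lambda(1/m)\geq e^{-\beta-6r}/\big(36(m+1)^{10}\big)$.
\end{Prop}

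\begin{proof}
By \eqref{compare}, it suffices to bound $-\tilde\lambda$. Let $\tilde\cL_\theta$ be the generator of the levelled process, with the off-diagonal entries for forward and backward moves across bond $0$ multiplied by $e^{-\theta}$ and $e^{\theta}$ respectively. As in Lemma \ref{reduction}, there is $g>0$ with $\tilde\cL_\theta g=\tilde\lambda g$, and by the Perron--Frobenius theorem,
$$\frac{g(\eta)}{g(\eta')}=\lim_{t\to\infty}\frac{\E_\eta[e^{-\theta\tilde Q_t}]}{\E_{\eta'}[e^{-\theta\tilde Q_t}]}.$$
Any two height functions with $H_0=H'_0=0$ satisfy $H+m\geq H'$. By Lemma \ref{heights}, the ratio above is therefore at most $e^{\theta m}=e$. We normalize $g$ so that $e^{-1}\leq g\leq1$.

For a forward move $\xi\to\xi'$ across bond $i$, put
$$\partial g(\xi,\xi')=
\begin{cases}
g(\xi)-e^{-\theta}g(\xi')&\text{if } i=0,\\
g(\xi)-g(\xi')&\text{if } i\geq1.
\end{cases}$$
Grouping each forward move with its reverse, we obtain
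\begin{equation}\label{form}
-\tilde\lambda\,E_\nu[g^2]=-E_\nu\big[g\,\tilde\cL_\theta g\big]=\sum_{\xi\to\xi'}\min\{\nu(\xi),\nu(\xi')\}\,\big(\partial g(\xi,\xi')\big)^2.
\end{equation}
On bond $0$, with $g=g(\xi)$ and $g'=g(\xi')$, this is the identity
$$g\big(g-e^{-\theta}g'\big)+e^{-2\theta}g'\big(g'-e^\theta g\big)=\big(g-e^{-\theta}g'\big)^2.$$

Let $\Gamma_\eta$ be the cycle of Lemma \ref{cycles}. It crosses bond $0$ once, arriving at some configuration $\xi'$. The sum of $\partial g$ along $\Gamma_\eta$ telescopes to $(1-e^{-\theta})g(\xi')$, which is at least $\theta/(2e)\geq1/(6m)$. By the Cauchy--Schwarz inequality,
$$\frac1{36m^2(m+1)}\leq\sum_{(\xi\to\xi')\in\Gamma_\eta}\big(\partial g(\xi,\xi')\big)^2.$$
Multiply by $\nu(\eta)$ and sum over $\eta$. By Lemma \ref{cycles}, a given move $\xi\to\xi'$ lies in $\Gamma_\eta$ for at most $(m+1)^7$ configurations $\eta$, and each of them satisfies $\nu(\eta)\leq e^{\beta+6r}\min\{\nu(\xi),\nu(\xi')\}$. Comparing with \eqref{form},
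$$\frac1{36(m+1)^3}\leq(m+1)^7e^{\beta+6r}\big(-\tilde\lambda\big)E_\nu[g^2].$$
As $E_\nu[g^2]\leq1$, the proposition follows.
\end{proof}

\section{Random environments}\label{random}

We begin with a percolation estimate, and then prove the remaining results of Section 3.

\subsection{Exponential decay below $p_k$}
Fix $k\geq0$. Let $\tau_R(p)$ be the probability that a $k$-path leads from $0$ to $\partial\Lambda_R$, with $\tau_0=1$. Subpaths of $k$-paths are $k$-paths. Also, reversing a $k$-path and reflecting it through a site gives a $k$-path of the reflected configuration. So $\tau_R$ is also the probability that a $k$-path leads from $\partial\Lambda_R$ to $0$.

\begin{Lem}\label{sharp}
For $p<p_k$, there are $c,C>0$ such that $\tau_R(p)\leq Ce^{-cR}$ for all $R$.
\end{Lem}

\begin{proof}
We follow the method of Duminil-Copin, Raoufi and Tassion \cite{DRT}, which rests on two facts. The first is the inequality of O'Donnell, Saks, Schramm and Servedio \cite{OSSS}: if an algorithm determines an event $\mathcal A$ of finitely many independent edges, and examines the edge $e$ with probability $q_e$, then
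$$\P(\mathcal A)(1-\P(\mathcal A))\leq\sum_eq_e\,\P(e\text{ is pivotal for }\mathcal A).$$
The second is \cite[Lemma 3.1]{DRT}. Let $(f_R)$ be a convergent, uniformly bounded sequence of nonnegative, increasing, differentiable functions on $[0,\bar p]$, with $f_R'\geq Rf_R/\sum_{j<R}f_j$ for $R\geq1$. Then there is $p^*\in[0,\bar p]$ such that $f_R(p)$ decays exponentially in $R$ for $p<p^*$, and $\lim_Rf_R(p)\geq p-p^*$ for $p>p^*$.

For $1\leq i\leq R$, consider the following algorithm in $\Lambda_R$. Call a site active if the edges examined so far contain a $k$-path from it to $\partial\Lambda_i$, or from $\partial\Lambda_i$ to it. Sites of $\partial\Lambda_i$ are active from the start. Examine edges incident to active sites until none is left. A $k$-path in $\Lambda_R$ from $0$ to $\partial\Lambda_R$ meets $\partial\Lambda_i$, and its subpaths are $k$-paths, so all its edges are examined. The algorithm therefore determines whether such a path exists.

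A site $x$ becomes active with probability at most $2\tau_j$, where $j=\big|\,i-|x|_\infty\big|$. Averaging over $i$ and using Russo's formula, we get
$$\tau_R(1-\tau_R)\leq\frac CR\Big(\sum_{j<R}\tau_j\Big)\tau_R'.$$
On $[0,p_k]$, we have $1-\tau_R\geq(1-p_k)^{2d}>0$ for $R\geq1$. The second fact thus applies to a constant multiple of $\tau_R$, with $\bar p=p_k$. By K\"onig's lemma, $\lim_R\tau_R(p)$ is the probability of an infinite $k$-path from $0$, which vanishes for $p<p_k$. Hence $p^*=p_k$.
\end{proof}

\subsection{Proof of Theorem \ref{finite}}
Since $p>p_k$, by ergodicity some site almost surely starts an infinite $k$-path. For large $L$, this site lies in $\Lambda_L$, so the network has $b\leq kF$. If $k\geq1$, Lemma \ref{sharp} shows that a $(k-1)$-path from $\Lambda_L$ to $\partial\Lambda_{2L}$ exists with probability at most $C(2L+1)^de^{-cL}$. By the Borel--Cantelli lemma, $b=kF$ for all $L\geq L_0(\omega)$, where $L_0$ does not depend on $F$. Now apply Theorem \ref{main} with $n=(4L+1)^d$, $\kappa=F$, $\beta=F\lceil k/2\rceil$ and $r=0$. \qed

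\subsection{Proof of Theorem \ref{infinite}}
Apply the construction of Section \ref{basins} to the graph of open edges in the half-space $\{\ell\geq0\}$, with $A=\{\ell=0\}$ and $b=kF$. Then $\beta=F\lceil k/2\rceil$, and the self-avoiding admissible paths are $(k-1)$-paths.

On a basin we have $f\leq V<f+kF$, so every self-avoiding open path within a basin is a $(k-1)$-path. By Lemma \ref{sharp}, the basins are almost surely finite, and $\sup_x\E|K_x|^2<\infty$. If $\ell(x)=h$ and $f(x)>-\infty$, then a $(k-1)$-path reaches $x$ from $|\cdot|_\infty$-distance at least $h/d$. By Lemma \ref{sharp} and the Cauchy--Schwarz inequality,
\begin{equation}\label{summable}
\P(f(x)>-\infty)\leq\E|K_x|\leq Ce^{-ch},
\end{equation}
with constants that do not depend on $F$.

Given $\omega$, start $\zeta$ independently of $\eta_0$, and couple the two processes as in Section \ref{coupling}. Edges outside the half-space are used by $\eta$ only. The joint law is invariant under translations by vectors $z$ with $\ell(z)=0$. These act transitively on each level. For $M\geq1$, put
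$$N(t)=\sum_{h=0}^M\P(he_1\text{ holds an excess at time }t)\in[0,M+1].$$
By this invariance, $N'(t)$ is a sum over the edges $\{he_1,he_1+e_i\}$, with $-1\leq h\leq M$ and $1\leq i\leq d$. Each edge contributes the mean rate at which jumps across it change the number of excesses on those of its endpoints with $0\leq\ell\leq M$.

For $h=-1$, an excess is gained only if $\zeta=0$ at the endpoint in $A$. For $0\leq h<M$, we use (a) and (b) of Section \ref{coupling}. By Lemma \ref{rare}, applied conditionally on $\omega$, and by \eqref{summable}, all these edges together contribute at most $Ce^{-\beta}$.

Let now $h=M$. If $f=-\infty$ at both endpoints, then $\zeta$ vanishes there, and the flow of excesses across the edge equals the flow of $\eta$-particles. By \eqref{summable} and the translation invariance of $(\omega,\eta_t)$, these $d$ edges contribute at most $-j(t)+Ce^{-cM}$. Altogether,
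$$N'(t)\leq-j(t)+Ce^{-\beta}+Ce^{-cM}.$$
Integrate over $[0,t]$, and take $M=\lceil c^{-1}\log t\rceil$. \qed

\subsection{Proof of Corollary \ref{sinai}}
As $W$ is uniformly continuous, we may take $\kappa=o(a_N)$. A lattice path between the two faces, scaled by $1/N$, interpolates to a continuous curve between them. Conversely, any such curve can be followed, in order and within distance $C/N$, by a scaled lattice path. In both directions the rise of $W$ changes by $o(1)$, uniformly over paths and curves. Hence $b/a_N\to b(W)$, and the first claim follows from \eqref{law}, since $\log n=o(a_N)$.

For the second claim, the fields $W(\cdot)$ and $N^\alpha W(\cdot/N)$ have the same law, and the first claim applies to each realization of the latter. \qed

\end{document}
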